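\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\MM}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\ord}{\operatorname{ord}}

\title{Genus bounds in families and square-tiled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Demailly's genus inequality, with a fixed constant, is not an open condition in smooth projective families. We give a family of polarized surfaces over the moduli space of curves for which the inequality holds outside a countable set and fails on a dense set, consisting of square-tiled surfaces. We also give a family of open surfaces for which the logarithmic inequality holds if and only if the parameter is transcendental.
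\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety and $L$ an ample $\bbQ$-divisor class on $X$. Denote by $\epsilon(X,L)$ the infimum of the ratios
$$ \frac{2g(C)-2}{\deg \varphi^{*}L} $$
over all non-constant maps $\varphi: C\to X$ from smooth connected projective curves. Following Demailly \cite{demailly}, $X$ is called algebraically hyperbolic if $\epsilon(X,L)>0$. Lower bounds for this constant on very general hypersurfaces go back to Clemens \cite{clemens}, whose method was developed in \cite{ein, xu, voisin} and extended to open varieties in \cite{xichen}.

A basic question is how such bounds behave in a family $(X_t,L_t)$. For $c>0$ let $U_c$ be the set of parameters with $\epsilon(X_t,L_t)\geq c$. Demailly proved that algebraic hyperbolicity is open in the countable Zariski topology, by showing that the complement of $U_c$ is a countable union of subvarieties. He then asked about openness in the Euclidean topology \cite[Section 2]{demailly}, which holds for Kobayashi hyperbolicity by a theorem of Brody \cite{brody}. This paper treats the quantitative form of the question. If a genus bound holds on the very general fiber, does it hold on a non-empty open set? For a family defined over $\Qbar$, does it hold at one algebraic parameter at least? The second question has a positive answer for the Picard number, see \cite{andre, maulikpoonen}. We show that the first has a negative answer for projective surfaces, and the second has a negative answer for open surfaces.

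Our surfaces are products of a moving curve $Y$ and a fixed curve $Z$ defined over $\Qbar$. In Section~\ref{sec:ramification} we show that if $Y$ is not defined over $\Qbar$, then every correspondence between $Y$ and $Z$ ramifies over $Z$ at least as many times as its degree over $Y$ (Lemma~\ref{lem:slope} and Proposition~\ref{prop:ramification}). The argument is a form of the variational method cited above, combined with a slope estimate for the Kodaira--Spencer extension. The same extension plays a role in Vojta's height inequality \cite{vojta}.

In Section~\ref{sec:projective} we confront this bound with a dense set of special curves $Y$, the square-tiled surfaces with simple zeros. Each of them is dominated by an unramified cover of one fixed plane quartic, by a construction of Bogomolov and Tschinkel \cite{bt}. As a result we obtain a family for which $U_1$ has countable complement and empty interior (Theorem~\ref{thm:projective}). In Section~\ref{sec:open} we allow punctures and use Belyi's theorem in place of square tilings. The bound then fails at every algebraic parameter and at no other (Theorem~\ref{thm:open}).

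Let us be clear about the limits of these results. All of our surfaces are hyperbolic, so Demailly's original question, which concerns the union of the sets $U_c$, is not decided here. Nor do we decide whether nefness of a line bundle is Zariski open in characteristic zero, a property which fails for $\mathbb R$-divisors \cite{lesieutre}. For that problem we obtain a counterexample only when nefness is tested on tangent lifts of curves (Proposition~\ref{prop:tangent}).

\section{Ramification of correspondences}
\label{sec:ramification}

We treat projective and open curves together. A pointed curve $(Y,\Sigma)$ is a smooth connected complex projective curve $Y$ with a finite, possibly empty, subset $\Sigma$. For a vector bundle $V$ on $Y$, write $\mu_{\max}(V)$ for the largest slope of a non-zero subbundle, $V$ itself included. In characteristic zero semistability is preserved by finite pullback \cite[Lemma 3.2.2]{hl}. Applying this to the Harder--Narasimhan filtration, for a non-constant map $f: C\to Y$ we have
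\begin{equation}
\label{eq:pullback}
\mu_{\max}(f^{*}V) = \deg f\cdot \mu_{\max}(V).
\end{equation}

It is convenient to deform curves by derivations of the ground field, as in \cite{buium}. Let $\partial:\bbC\to\bbC$ be a non-zero derivation. It vanishes on $\Qbar$. If $y$ is a local parameter at a point $Q\in Y$, then $\OO_{Y,Q}$ is a localization of an \'etale $\bbC[y]$-algebra. Hence $\partial$ extends uniquely to a derivation $D_y$ of $\OO_{Y,Q}$ with $D_y(y)=0$.

Let $V_\partial$ be the sheaf of derivations $D$ of $\OO_Y$ that preserve the ideal of $\Sigma$ and restrict on $\bbC$ to $a\partial$ for some regular function $a$. Sending $D$ to $a$ gives an exact sequence
\begin{equation}
\label{eq:extension}
0\to T_Y(-\Sigma)\to V_\partial\to\OO_Y\to 0.
\end{equation}
Near $Q$ the bundle $V_\partial$ has the frame $D_y,\tau$, where $\tau = y\,d/dy$ if $Q\in\Sigma$ and $\tau=d/dy$ otherwise.

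\begin{lemma}
\label{lem:slope}
Let $(Y,\Sigma)$ be a pointed curve of genus $g$ with $\deg(K_Y+\Sigma)\geq 2$.
\begin{enumerate}
\item If $(Y,\Sigma)$ cannot be defined over $\Qbar$, then $\mu_{\max}(V_\partial)\leq -1$ for some $\partial$.
\item If $\Sigma$ is empty and $[Y]$ lies on no proper subvariety of $\MM_g$ defined over $\Qbar$, then $\mu_{\max}(V_\partial)=1-g$ for some $\partial$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order the $n$ points of $\Sigma$. Choose a connected affine \'etale chart $M\to\MM_{g,n}$ of the moduli stack over $\Qbar$, and a point $m\in M(\bbC)$ representing $(Y,\Sigma)$. The formula $v_\partial(\phi)=\partial(\phi(m))$, for $\phi\in\Qbar[M]$, defines a tangent vector at $m$. The corresponding first order deformation is the base change of $(Y,\Sigma)$ along the homomorphism
$$ \bbC\to\bbC[\varepsilon]/(\varepsilon^2),\quad c\mapsto c+\varepsilon\,\partial c. $$
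Its local trivializations correspond to the local splittings of \eqref{eq:extension}. Therefore the Kodaira--Spencer isomorphism
$$ T_mM\cong H^1(Y,T_Y(-\Sigma)) $$
sends $v_\partial$ to the class of \eqref{eq:extension}, up to sign.

In case (1) the number $\phi(m)$ is transcendental for some $\phi$. Take $\partial$ with $\partial(\phi(m))=1$. Then \eqref{eq:extension} does not split. A line subbundle of $V_\partial$ either equals $T_Y(-\Sigma)$ or maps isomorphically onto a proper ideal sheaf in $\OO_Y$. In both cases its degree is at most $-1$. The slope of $V_\partial$ itself is $-\frac12\deg(K_Y+\Sigma)\leq -1$. This proves (1).

In case (2) evaluation at $m$ embeds the function field of $M$ into $\bbC$. Every derivation from this subfield to $\bbC$ extends to $\bbC$, so every non-zero class in $H^1(Y,T_Y)$ arises from some $\partial$. Suppose that $V_\partial$ has a line subbundle of degree greater than $1-g$. This subbundle maps isomorphically onto $\OO_Y(-B)$, where $B$ is effective and $\deg B\leq g-2$. The extension class then lies in the kernel of
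$$ H^1(Y,T_Y)\to H^1(Y,T_Y(B)), $$
which has dimension at most $\deg B$. As $B$ varies, these kernels sweep out a set of dimension at most $2g-4<3g-3$. A general class thus gives a semistable bundle, whose slope is $1-g$.
\end{proof}

The dimension count in (2) is the one used in \cite{ln}. Now let $(Z,\Theta)$ be a second pointed curve, and consider non-constant maps
$$ f: C\to Y,\quad h: C\to Z $$
from a smooth connected projective curve. Let $S$ be the finite set $f^{-1}(\Sigma)\cup h^{-1}(\Theta)$. Denote by $R_f$ and $R_h$ the zero divisors of
$$ df: T_C(-S)\to f^{*}(T_Y(-\Sigma)),\quad dh: T_C(-S)\to h^{*}(T_Z(-\Theta)). $$
These divisors are effective, and
\begin{equation}
\label{eq:hurwitz}
\begin{aligned}
2g(C)-2+\#S &= \deg f^{*}(K_Y+\Sigma)+\deg R_f\\
&= \deg h^{*}(K_Z+\Theta)+\deg R_h.
\end{aligned}
\end{equation}
Write $(R_h-R_f)^{+}$ for the effective divisor $R_h-\min(R_f,R_h)$.

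\begin{proposition}
\label{prop:ramification}
Suppose that $(Z,\Theta)$ is defined over $\Qbar$. Then for every non-zero derivation $\partial$ of $\bbC$ we have
$$ \deg R_h\geq \deg\,(R_h-R_f)^{+}\geq -\mu_{\max}(V_\partial)\cdot\deg f. $$
\end{proposition}

\begin{proof}
Let $(Z_0,\Theta_0)$ be a model of $(Z,\Theta)$ over $\Qbar$. The derivation $1\otimes\partial$ of $\OO_{Z_0}\otimes_{\Qbar}\bbC$ defines a derivation $D$ of $\OO_Z$. It extends uniquely to the finite extension $\bbC(C)$ of $\bbC(Z)$.

The generic fiber of $f^{*}V_\partial$ is the space of derivations $\bbC(Y)\to\bbC(C)$ whose restriction to $\bbC$ is a multiple of $\partial$. So the restriction of $D$ to $\bbC(Y)$ is a rational section $\sigma$ of $f^{*}V_\partial$. It is non-zero, since its image in $\OO_C$ is $1$. We will bound its poles.

Fix $P\in C$. Choose local parameters $w$ at $P$, $y$ at $f(P)$ and $z$ at $h(P)$, where $z$ is taken to be defined over $\Qbar$ if $h(P)\in\Theta$. Every non-zero $b\in\bbC(C)$ is a power of $w$ times a unit at $P$, hence $D_w(b)/b$ is regular at $P$. The difference
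$$ \xi=D-D_w $$
vanishes on $\bbC$, so it is a rational vector field on $C$.

We claim that $dh(\xi)$ is regular at $P$ as a section of $h^{*}(T_Z(-\Theta))$. If $h(P)\notin\Theta$, then $\xi(z)=D(z)-D_w(z)$ is regular, because $D$ preserves $\OO_Z$. If $h(P)\in\Theta$, then $D(z)=0$, and $\xi(z)/z=-D_w(z)/z$ is regular. This proves the claim. Viewed as a section of $T_C(-S)$, the field $\xi$ therefore has order at least $-\ord_PR_h$ at $P$. It follows that
$$ \ord_P\,df(\xi)\geq \ord_PR_f-\ord_PR_h. $$

In the frame $D_y,\tau$ we have
$$ \sigma = D_y+\frac{D_w(y)}{\tau(y)}\,\tau+df(\xi). $$
The first two terms are regular at $P$, since $\tau(y)$ is either $1$ or $y$. Hence the poles of $\sigma$ are bounded by $(R_h-R_f)^{+}$, and $\sigma$ gives an injection
$$ \OO_C\big(-(R_h-R_f)^{+}\big)\to f^{*}V_\partial. $$
The degree of the source is at most $\mu_{\max}(f^{*}V_\partial)$, and the proposition follows from \eqref{eq:pullback}.
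\end{proof}

\begin{remark}
\label{rem:gap}
Suppose that $(Y,\Sigma)$ is as in Lemma~\ref{lem:slope} (1). The rigidity of unramified covers, which gives the easy half of Belyi's theorem, shows that $R_h\neq 0$. Proposition~\ref{prop:ramification} strengthens this to $\deg R_h\geq\deg f$. The growth with $\deg f$ is what allows us to absorb the ramification into an ample class.
\end{remark}

\section{Products of projective curves}
\label{sec:projective}

In this section there are no marked points. Let $E\cong\bbC/\bbZ[i]$ be the elliptic curve $y^2=x^3-x$, and let $Z$ be the smooth plane quartic with affine equation
$$ w^4=x^3-x. $$
Setting $y=w^2$ defines a double cover $\pi: Z\to E$. The function $y$ has odd order exactly at the four points of $E[2]$, so these are the branch points of $\pi$.

For a curve $Y$ of genus $g\geq 2$, define
$$ X_Y=Y\times Z,\quad L_Y=\frac{1}{2g-2}\,K_Y+K_Z, $$
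where we omit the pullbacks. These surfaces form a smooth projective family over the moduli stack $\MM_g$, or over any fine moduli space with level structure, and $(2g-2)L_Y$ is given by a relatively ample line bundle. For a map $\varphi=(f,h): C\to X_Y$ we have
$$ \deg\varphi^{*}L_Y=\deg f+4\deg h. $$

We say that $Y$ is \emph{simply square-tiled} if it carries an abelian differential with simple zeros, all of whose absolute and relative periods lie in $\bbQ(i)$. Periods are local coordinates on the stratum of differentials with simple zeros, see e.g. \cite{zorich}, and this stratum surjects onto $\MM_g$. Hence the simply square-tiled curves are dense in $\MM_g$ for the Euclidean topology.

\begin{lemma}
\label{lem:etale}
Let $u: Y\to E$ be a map of degree $N$ whose ramification indices are at most two. Let $C$ be a component of the normalization of $Y\times_EZ$, with projections $f$ and $h$. Then $2\deg h=N\deg f$ and $\deg R_h=r\deg f$, where $r$ is the number of ramification points of $u$ that do not lie over $E[2]$.
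\end{lemma}

\begin{proof}
The first equality follows from $\pi\circ h=u\circ f$. The map $h$ is unramified wherever the corresponding point of $Y$ is unramified for $u$. Above a ramification point lying over $E[2]$, the fiber product has the local analytic equation $s^2=t^2$, and both branches are unramified over $Z$. Above any other ramification point the equation is $s^2=t$, where $t$ is a coordinate on $Z$. Such a point has $\deg f$ preimages in $C$, and $h$ is simply ramified at each of them.
\end{proof}

\begin{theorem}
\label{thm:projective}
Let $Y$ be a curve of genus $g\geq 2$.
\begin{enumerate}
\item If $Y$ cannot be defined over $\Qbar$, then $\epsilon(X_Y,L_Y)=1$.
\item If $Y$ is simply square-tiled, then $\epsilon(X_Y,L_Y)<1$. Moreover, the integral curves $\Gamma\subset X_Y$ whose geometric genus satisfies $2g(\Gamma)-2<L_Y\cdot\Gamma$ are Zariski dense in $X_Y$.
\end{enumerate}
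In particular, the locus in $\MM_g(\bbC)$ where $\epsilon(X_Y,L_Y)\geq 1$ has countable complement and empty interior in the Euclidean topology.
\end{theorem}

\begin{proof}
For (1), let $\varphi=(f,h)$ be non-constant. If $f$ is constant, the Riemann--Hurwitz formula gives $2g(C)-2\geq 4\deg h$, with equality when $h$ is an isomorphism. If $h$ is constant, it gives $2g(C)-2\geq(2g-2)\deg f\geq \deg f$. If neither is constant, then \eqref{eq:hurwitz}, Lemma~\ref{lem:slope} (1) and Proposition~\ref{prop:ramification} give
$$ 2g(C)-2=4\deg h+\deg R_h\geq 4\deg h+\deg f. $$
This proves (1).

For (2), let $\omega$ be a differential as in the definition, and let $p$ be one of its zeros. For every sufficiently divisible positive integer $n$, the formula
$$ u_n(q)=n\int_p^q\omega \mod\bbZ[i] $$
defines a map $u_n: Y\to E$ that sends all the zeros of $\omega$ to the origin. It is simply ramified at these zeros and unramified elsewhere. Its degree $N_n$ is proportional to $n^2$. Lemma~\ref{lem:etale} applies with $r=0$ and yields $\varphi_n=(f_n,h_n): C_n\to X_Y$ with $h_n$ unramified. Thus
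$$ \frac{2g(C_n)-2}{\deg\varphi_n^{*}L_Y}=\frac{4\deg h_n}{\deg f_n+4\deg h_n}=\frac{2N_n}{2N_n+1}<1. $$
By the Riemann--Hurwitz formula, this ratio does not increase when $C_n$ is replaced by the normalization of its image. The images are pairwise distinct, because the ratios $\deg h_n/\deg f_n=N_n/2$ are distinct. Infinitely many curves on a surface are Zariski dense, which proves (2).

The last assertion follows, since only countably many curves are defined over $\Qbar$ and the simply square-tiled ones are dense.
\end{proof}

\begin{example}
Fix $2g-3$ distinct torsion points of $E$. Let $v: Y_t\to E$ be a double cover branched over them and over one more point $t$. After a finite base change these curves form a one-parameter family. If $t$ is torsion, then the pullback of the differential $dz$ on $\bbC/\bbZ[i]$ shows that $Y_t$ is simply square-tiled, so the constant is less than one.

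Suppose that $t\notin E(\Qbar)$. Then $Y_t$ cannot be defined over $\Qbar$. Otherwise $v$ would be a translate of a map defined over $\Qbar$, by the rigidity of homomorphisms of abelian varieties, and the differences of its branch points would be algebraic. Hence the constant equals one. Now compose $v$ with the multiplication by a positive integer that kills the fixed torsion points. Lemma~\ref{lem:etale} applies with $r=1$ and gives $\deg R_h=\deg f$. So the inequality of Remark~\ref{rem:gap} is sharp in every genus.
\end{example}

\begin{remark}
If $Y$ is generic in the sense of Lemma~\ref{lem:slope} (2), the proof of Theorem~\ref{thm:projective} (1) gives
$$ 2g(C)-2\geq\deg\varphi^{*}\Big(\frac12K_Y+K_Z\Big). $$
On the other hand, the curves $C_n$ violate the inequality $2g(C)-2\geq\deg\varphi^{*}(aK_Y+K_Z)$ for every $a>0$. Openness therefore fails for all the polarizations $aK_Y+K_Z$ with $0<a\leq\frac12$.
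\end{remark}

The same phenomenon can be expressed by intersection numbers alone. Let $\PP(T_{X_Y})$ be the bundle of tangent lines. A non-constant map $\varphi: C\to X_Y$ has a tangent lift $\varphi': C\to\PP(T_{X_Y})$, for which $\varphi'^{*}\OO(-1)$ is the saturation of $T_C$ in $\varphi^{*}T_{X_Y}$.

\begin{proposition}
\label{prop:tangent}
If $Y$ cannot be defined over $\Qbar$, then the class $\OO(1)-L_Y$ has non-negative degree on every tangent lift. If $Y$ is simply square-tiled, then it has negative degree on infinitely many tangent lifts.
\end{proposition}

\begin{proof}
The degree is zero if $f$ is constant, and it equals $(2g-3)\deg f$ if $h$ is constant. In the remaining case $d\varphi$ vanishes along $\min(R_f,R_h)$, so by \eqref{eq:hurwitz} the degree equals
$$ 2g(C)-2-\deg\min(R_f,R_h)-\deg\varphi^{*}L_Y=\deg\,(R_h-R_f)^{+}-\deg f. $$
The first assertion now follows from Lemma~\ref{lem:slope} and Proposition~\ref{prop:ramification}. For the second, note that the right side equals $-\deg f_n$ for the maps $\varphi_n$ above.
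\end{proof}

The class $\OO(1)-L_Y$ is never nef. Indeed it has degree $-1$ on the lift of $Y\times\{z\}$ given by the direction of $Z$, which is not a tangent lift.

\section{Products of open curves}
\label{sec:open}

Let $\Delta$ be a reduced divisor on a smooth projective variety $X$, and let $L$ be ample. As in \cite{xichen}, define $\epsilon(X,\Delta,L)$ to be the infimum of the ratios
$$ \frac{2g(C)-2+\#\varphi^{-1}(\Delta)}{\deg\varphi^{*}L} $$
over all non-constant $\varphi: C\to X$ whose image is not contained in $\Delta$. The points of $\varphi^{-1}(\Delta)$ are counted without multiplicity.

Let $\Theta=\{0,1,\infty\}\subset\PP^1$. We use Belyi's theorem \cite{belyi} in the following form. If a pointed curve $(Y,\Sigma)$ is defined over $\Qbar$, then there is a non-constant map $\beta: Y\to\PP^1$, unramified over the complement of $\Theta$, such that $\beta(\Sigma)\subset\Theta$.

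\begin{theorem}
\label{thm:open}
Let $(Y,\Sigma)$ be a pointed curve with $\deg(K_Y+\Sigma)\geq 2$. Set
$$ X=Y\times\PP^1,\quad \Delta=(\Sigma\times\PP^1)\cup(Y\times\Theta), $$
and let $L$ be the sum of one fiber of each projection. Then $\epsilon(X,\Delta,L)\leq 1$, and equality holds if and only if $(Y,\Sigma)$ cannot be defined over $\Qbar$.
\end{theorem}

\begin{proof}
For $\varphi=(f,h)$ we have $\deg\varphi^{*}L=\deg f+\deg h$. Write
$$ \chi=2g(C)-2+\#\varphi^{-1}(\Delta). $$
A curve $\{q\}\times\PP^1$ with $q\notin\Sigma$ has $\chi=1$ and degree one, so the constant is at most one.

Suppose that $(Y,\Sigma)$ cannot be defined over $\Qbar$. By the Riemann--Hurwitz formula, $\chi\geq\deg h$ if $f$ is constant, and $\chi\geq 2\deg f$ if $h$ is constant. Otherwise \eqref{eq:hurwitz}, Lemma~\ref{lem:slope} (1) and Proposition~\ref{prop:ramification} give
$$ \chi=\deg h+\deg R_h\geq\deg h+\deg f. $$
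Hence the constant equals one.

Suppose that $(Y,\Sigma)$ is defined over $\Qbar$, and let $\varphi=(\mathrm{id},\beta)$ with $\beta$ as above. Then $\varphi^{-1}(\Delta)=\beta^{-1}(\Theta)$ and $R_\beta=0$. Thus $\chi=\deg\beta$, whereas $\deg\varphi^{*}L=\deg\beta+1$.
\end{proof}

\begin{example}
For $t\in\bbC\setminus\{0,1\}$ consider the complement of five lines in the affine plane,
$$ W_t=(\bbC\setminus\{0,1,t\})\times(\bbC\setminus\{0,1\}). $$
Apply Theorem~\ref{thm:open} to $Y=\PP^1$ and $\Sigma=\{0,1,t,\infty\}$. It says that $t$ is transcendental if and only if
$$ 2g(C)-2+\#S\geq\deg f+\deg h $$
for every pointed curve $(C,S)$ and every non-constant morphism $(f,h): C\setminus S\to W_t$. This family is defined over $\bbQ$, but the bound that holds on its very general fiber holds on no fiber over $\Qbar$.
\end{example}

\begin{remark}
Replacing $\beta$ by its powers shows that, for an algebraic parameter, the curves violating the bound are again Zariski dense. So in neither Theorem~\ref{thm:projective} nor Theorem~\ref{thm:open} can the bound be restored by discarding a proper subvariety of the special fiber.
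\end{remark}

\end{document}
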